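\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bE}{\bm{E}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bomega}{\bm{\omega}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{An elementary stability analysis of the Maxwell equations with
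Hagstrom--Warburton nonreflecting boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the time-dependent Maxwell equations on a half-space with the
nonreflecting boundary conditions of Hagstrom and Warburton (HW-NRBCs).
Liu, Schlottbom, van der Vegt and Xu recently bounded the solution and its
trace in $L^2$ in terms of the data, using three Kreiss symmetrizers and
G{\aa}rding inequalities. We give a short proof of their theorem that needs
neither tool. We first write the HW-NRBCs as two recursions, which show that
the outgoing amplitude controls the whole trace, uniformly in the frequency.
This amplitude decays across the source-free layer next to the boundary, so the
boundary term in the usual energy identity can be absorbed. All constants are
explicit.
\end{abstract}

\section{Introduction}

A wave problem on an unbounded domain has to be cut off before it can be
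discretized, and waves should pass through the cut with little reflection. This
is usually arranged by a perfectly matched layer \cite{Berenger} or by a
nonreflecting boundary condition (NRBC); see \cite{HagstromLau} for a survey of
the electromagnetic case. Local NRBCs of arbitrary order go back to Engquist and
Majda \cite{EngquistMajda} and Higdon \cite{Higdon}. Givoli and Neta
\cite{GivoliNeta} and Hagstrom and Warburton \cite{HW} replaced the high
derivatives in Higdon's conditions by a chain of auxiliary variables on the
boundary. The Hagstrom--Warburton (HW) version also applies to first-order
systems.

The stability of such conditions is not evident, because the energy flux through
the boundary need not have a sign. For the scalar wave equation, Ha-Duong and
Joly \cite{HaDuongJoly} and Baffet and Givoli \cite{BaffetGivoli} found
nonincreasing energies that involve higher derivatives. The general theory of
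Kreiss \cite{Kreiss} and Majda and Osher \cite{MajdaOsher} derives $L^2$ bounds
from the uniform Kreiss condition by means of symmetrizers. Feng \cite{Feng}
proved well-posedness in the sense of Kreiss for a class of local NRBCs for the
Maxwell equations. For symmetric systems with constant coefficients it is known
that symmetrizers can be avoided, since the energy identity controls the
solution once its trace is controlled; see \cite{GKO,GMWZ}, and \cite{Eller} for
a weakened Kreiss condition.

The Maxwell equations with HW-NRBCs were analyzed by Liu, Schlottbom, van der
Vegt and Xu \cite{LSVX}, with coefficients that may be rough away from the
boundary. They show that the uniform Kreiss condition fails and that an $L^2$
a priori bound holds nevertheless. Their proof computes the reflection matrix,
divides the frequencies into three regions, and constructs a symmetrizer on each.
One of the symmetrizers is singular and requires an adapted G{\aa}rding
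inequality.

In this paper we prove the same bound directly, from two observations. First,
the HW-NRBCs need only be brought into triangular form. Unlike the diagonal form,
the triangular form does not degenerate at glancing frequencies, and a forward
and a backward recursion bound the trace by its outgoing amplitude at all
frequencies at once. Second, the hypotheses of \cite{LSVX} provide a homogeneous,
source-free layer of width $\epsilon$ along the boundary. With the time weight
$\e^{-\eta t}$, the outgoing amplitude is damped at least by the factor
$\e^{-\eta\epsilon}$ in crossing it. For large $\eta$ the trace is therefore small
compared with the interior term of the energy identity, and the sign of the flux
does not matter.

The other ingredients are known. Besides the use of the energy identity just
mentioned, they are the classical splitting into transverse electric and
transverse magnetic fields and the contraction factors from the reflection
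coefficients in \cite{Higdon,HW,LSVX}. We prove what we need of them. Our argument
does not produce symmetrizers, which \cite{LSVX} also intends for use with curved
boundaries and other boundary conditions.

Section~\ref{sec:problem} describes the problem and states the theorem.
Section~\ref{sec:frequency} establishes the two observations in the
Laplace--Fourier domain, and Section~\ref{sec:stability} combines them with the
energy identity. The appendix justifies transforming the boundary conditions.

\section{The Maxwell system with HW-NRBCs}\label{sec:problem}

Let $\Omega=\{\bm{x}\in\RR^3:x_1<0\}$ and $\Gamma=\partial\Omega$, and write
$\partial_i=\partial/\partial x_i$. In the scaled variables of
\cite[Section~2]{LSVX}, the electromagnetic field $\bu=(\bE,\bH)\in\RR^6$
satisfies
\begin{equation}\label{eq:maxwell}
  B\,\partial_t\bu+\sum_{i=1}^3A_i\,\partial_i\bu=\bff
  \quad\text{in }\Omega\times(0,\infty),
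  \qquad \bu(\cdot,0)=\bu_0\quad\text{in }\Omega,
\end{equation}
where
\[
  A_i(\bE,\bH)=(-\bm{e}_i\times\bH,\ \bm{e}_i\times\bE),\qquad
  B=\operatorname{diag}\Big(\frac{\varepsilon_r}{\bar\varepsilon_r}I_3,\
  \frac{\mu_r}{\bar\mu_r}I_3\Big).
\]
Here $\bm{e}_i$ are the coordinate vectors, $\varepsilon_r(\bm{x})$ and
$\mu_r(\bm{x})$ are the permittivity and permeability, and $\bar\varepsilon_r$,
$\bar\mu_r$ are positive constants. The matrices $A_i$ are symmetric, with
eigenvalues $1,0,-1$. Let $\Pi_+,\Pi_0,\Pi_-$ be the orthogonal projections onto
the corresponding eigenspaces of $A_1$. They select the outgoing, standing and
incoming components, as in \cite[Appendix~A]{LSVX}.

Fix an integer $J\ge0$ and parameters $a_0,\dots,a_J\in(0,1]$, and put
\[
  \cL_j=(a_jA_1-I_6)\partial_t-A_2\partial_2-A_3\partial_3,\qquad
  \cK_j=(a_jA_1+I_6)\partial_t+A_2\partial_2+A_3\partial_3 .
\]
The HW-NRBCs couple the trace $\bphi_0=\bu|_\Gamma$ to auxiliary variables
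$\bphi_1,\dots,\bphi_{J+1}$, which take values in $\RR^6$ and vanish at $t=0$. On
$\Gamma\times(0,\infty)$ they read
\begin{subequations}\label{eq:hw}
\begin{align}
  A_1\partial_t\bphi_1-\cL_0\bphi_0&=\bh,\label{eq:hw-a}\\
  \cL_j\bphi_j-\cK_j\bphi_{j+1}&=\bm0,\qquad 1\le j\le J,\label{eq:hw-b}\\
  \Pi_-\bphi_{J+1}&=\bm0,\label{eq:hw-c}\\
  \Pi_0\cL_1\bphi_1&=\bm0.\label{eq:hw-d}
\end{align}
\end{subequations}
In \cite{LSVX} the boundary source is $\bh=\cL_0\bg_-$, with incoming data
$\bg_-=\Pi_-\bg_-$. Condition \eqref{eq:hw-d}, which does not depend on $a_1$,
fixes the standing components of the auxiliary variables. We will not need it.

\subsection{Main result}

For $\eta>0$, $k\in\{0,1\}$, and $\Sigma$ equal to $\Gamma$ or to an open subset
of $\Omega$, let $H^k_\eta(\Sigma\times(0,\infty))$ be the space of vector-valued
functions with finite norm
\[
  \|\bv\|_{k,\Sigma,\eta}^2=\sum_{|\alpha|\le k}\int_0^\infty\!\!\int_\Sigma
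  \e^{-2\eta t}|D^\alpha\bv|^2 ,
\]
the derivatives being taken in $t$ and along $\Sigma$. We write
$\|\cdot\|_{0,\Omega}$ for the norm of $L^2(\Omega)$, and
$\Omega_\epsilon=\{-\epsilon<x_1<0\}$.

As in \cite{LSVX}, a \emph{solution} is a field
$\bu\in H^1_\eta(\Omega\times(0,\infty))$, with trace in
$H^1_\eta(\Gamma\times(0,\infty))$, for which \eqref{eq:maxwell} and
\eqref{eq:hw} hold almost everywhere. The auxiliary variables are taken to be
locally $H^1$ up to $t=0$, with no condition on their growth.

\begin{assumption}\label{ass}
(i) The coefficients are measurable, and $b_0I_6\le B\le b_1I_6$ in $\Omega$ with
constants $b_0,b_1>0$.\\
(ii) $\bff\in L^2(\Omega\times(0,\infty))$ and $\bu_0\in L^2(\Omega)$.\\
(iii) For some $\epsilon>0$ we have $B=I_6$, $\bu_0=\bm0$ and
$\bff(\cdot,t)=\bm0$ in $\Omega_\epsilon$ for all $t>0$.
\end{assumption}

These are the conditions on $B$, $\bff$ and $\bu_0$ in
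\cite[Assumption~2.2]{LSVX}, where positivity of the coefficients is meant
uniformly (see the proof of Lemma~6.1 there). The following is
\cite[Theorem~2.3]{LSVX}.

\begin{theorem}[$L^2$-stability]\label{thm:main}
Under Assumption~\ref{ass} there are $\eta_0,C>0$, depending only on $\epsilon$,
$b_0$, $b_1$ and $a_0,\dots,a_J$, with the following property. If $\eta\ge\eta_0$
and $\bg_-\in H^1_\eta(\Gamma\times(0,\infty))$, then every solution of
\eqref{eq:maxwell}, \eqref{eq:hw} with $\bh=\cL_0\bg_-$ satisfies
\[
  \|\bu\|_{0,\Gamma,\eta}^2+\eta\|\bu\|_{0,\Omega,\eta}^2
  \le C\Big(\frac1\eta\|\bff\|_{0,\Omega,\eta}^2+\|\bu_0\|_{0,\Omega}^2
  +\|\bg_-\|_{1,\Gamma,\eta}^2\Big).
\]
\end{theorem}

We deduce this from Theorem~\ref{thm:explicit}, which has explicit constants and
allows a general boundary source. From now on Assumption~\ref{ass} holds,
$\eta>0$, and $\bu$ is a solution for some
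$\bh\in H^0_\eta(\Gamma\times(0,\infty))$.

\section{Constant coefficient Maxwell equations and HW-NRBCs in the
Laplace--Fourier domain}\label{sec:frequency}

\subsection{Transformed equations, coordinates}

Extend all functions by zero to $t<0$. Let $\hat\bv$ be the unitary Fourier
transform of $\e^{-\eta t}\bv$ in $(x_2,x_3,t)$, with dual variables
$(\bomega,\xi)=(\omega_2,\omega_3,\xi)$, and set
\[
  s=\eta+\ii\xi,\qquad M=I_6+\frac{\ii}{s}(\omega_2A_2+\omega_3A_3),\qquad
  \bd=\frac{\hat\bh}{s}.
\]
For almost every $(\bomega,\xi)$, the function $x_1\mapsto\hat\bu$ belongs to
$H^1(-\epsilon,0)$, and Assumption~\ref{ass}(iii) gives
\begin{equation}\label{eq:ode}
  A_1\partial_1\hat\bu+sM\hat\bu=\bm0\quad\text{for }-\epsilon<x_1<0,
  \qquad \hat\bu(0)=\hat\bphi_0 .
\end{equation}
The trace $\bphi_0$ vanishes at $t=0$ (Lemma~\ref{lem:corner}), as do the
auxiliary variables. So \eqref{eq:hw-a}--\eqref{eq:hw-c} hold on
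$\Gamma\times\RR$ in the sense of distributions, and they transform into
\begin{subequations}\label{eq:hwhat}
\begin{align}
  A_1\hat\bphi_1&=(a_0A_1-M)\hat\bphi_0+\bd,\label{eq:hwhat-a}\\
  (a_jA_1+M)\hat\bphi_{j+1}&=(a_jA_1-M)\hat\bphi_j,\qquad1\le j\le J,
  \label{eq:hwhat-b}\\
  \Pi_-\hat\bphi_{J+1}&=\bm0.\label{eq:hwhat-c}
\end{align}
\end{subequations}
We use only that, for almost every $(\bomega,\xi)$, there exist vectors
$\hat\bphi_1,\dots,\hat\bphi_{J+1}\in\CC^6$ satisfying \eqref{eq:hwhat}. By
Lemma~\ref{lem:range}, this is true even if the auxiliary variables grow too fast
to be transformed.

For the rest of this section, fix such a frequency with $\bomega\ne\bm0$. In the
orthonormal frame $\bm n=\bm e_1$, $\bm\tau=(0,\bomega)/|\bomega|$,
$\bm\sigma=\bm n\times\bm\tau$, we describe $\bv=(\bE,\bH)\in\CC^6$ by the three
pairs
\[
  p=(H_\sigma,E_\sigma),\qquad q=(E_\tau,-H_\tau),\qquad r=(-E_n,H_n).
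\]
This change of coordinates is unitary, and we write $\bv=(p,q,r)$. In this frame
$\bm n\times\bE=(0,-E_\sigma,E_\tau)$ and $\bm\tau\times\bE=(E_\sigma,0,-E_n)$,
and likewise for $\bH$. Hence, with $\theta=\ii|\bomega|/s$,
\begin{equation}\label{eq:AM}
  A_1(p,q,r)=(q,p,0),\qquad M(p,q,r)=(p+\theta r,\ q,\ r+\theta p).
\end{equation}
In particular, $\Pi_-\bv=\bm0$ means $p=q$.

Let $z$ be a square root of $1-\theta^2=1+|\bomega|^2/s^2$ with $\Re z\ge0$, and
let $m=|1+z|$. The bound on $\Re(sz)$ below is also found in
\cite[Lemma~C.1]{LSVX} and, up to a constant, in \cite[Lemma~2]{KreissWinicour}.

\begin{lemma}\label{lem:z}
We have $\Re(sz)\ge\eta$ and, for $0<a\le1$,
\begin{equation}\label{eq:z}
  |a-z|\le|a+z|,\qquad am\le|a+z|\le m,\qquad 1+|z|^2+|\theta|^2\le2m^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $sz^2=s+|\bomega|^2/s$ has real part at least $\eta$,
\[
  2\Re z\,\Re(sz)=\Re\big(sz^2+s|z|^2\big)\ge\eta(1+|z|^2).
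\]
Thus $\Re z>0$, and $1+|z|^2\ge2\Re z$ gives the first claim. Comparing real and
imaginary parts gives $|a-z|\le|a+z|$ and $|a+az|\le|a+z|\le|1+z|$. Finally,
$1+|z|^2\le m^2$ and $|\theta|^2=|1-z|\,|1+z|\le m^2$.
\end{proof}

\subsection{Outgoing amplitude of the Maxwell equations}

For $\bv=(p,q,r)$ define
\[
  w(\bv)=q+zp,\qquad \ell(\bv)=p+zq-\theta r .
\]
We call $w(\bv)\in\CC^2$ the \emph{outgoing amplitude} of $\bv$. From
\eqref{eq:AM} and $1-\theta^2=z^2$ we get
\begin{equation}\label{eq:left}
  \ell(A_1\bv)=w(\bv),\qquad \ell(M\bv)=z\,w(\bv)\qquad\text{for all }\bv\in\CC^6.
\end{equation}
Write $\hat\bphi_j=(p_j,q_j,r_j)$ and $w_j=w(\hat\bphi_j)$.

\begin{lemma}[Decay across the layer]\label{lem:decay}
We have $r_0=-\theta p_0$ and
\[
  |w_0|^2\le\frac{4\eta}{\e^{2\eta\epsilon}-1}\int_{-\epsilon}^0|\hat\bu|^2\dd x_1 .
\]
\end{lemma}

\begin{proof}
Let $\hat\bu=(p,q,r)$ and $w=w(\hat\bu)$. The last component of \eqref{eq:ode}
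gives $r=-\theta p$, which extends to $x_1=0$ by continuity. Since
$|z|^2\le1+|\theta|^2$, it follows that
\[
  |w|^2\le2|q|^2+2|z|^2|p|^2\le2|\hat\bu|^2 .
\]
Applying $\ell$ to \eqref{eq:ode} gives $\partial_1w+szw=0$, so
$w(x_1)=\e^{-szx_1}w_0$. By Lemma~\ref{lem:z},
$\e^{2\eta|x_1|}|w_0|^2\le|w(x_1)|^2\le2|\hat\bu(x_1)|^2$. Now integrate over
$(-\epsilon,0)$.
\end{proof}

\subsection{Triangular form of the HW-NRBCs}

\begin{lemma}[Control of the trace]\label{lem:trace}
We have
\begin{equation}\label{eq:K}
  |\hat\bphi_0|\le K\big(|w_0|+\sqrt2\,|\bd|\big),\qquad\text{where}\quad
  K=\frac4{a_0}\Big(1+\sum_{j=1}^J\frac1{a_j}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $W=|w_0|+\sqrt2\,|\bd|$. We use \eqref{eq:z} throughout.

1) \emph{Forward recursion.} Apply $\ell$ to \eqref{eq:hwhat-a} and
\eqref{eq:hwhat-b}. By \eqref{eq:left},
\[
  w_1=(a_0-z)w_0+\ell(\bd),\qquad (a_j+z)w_{j+1}=(a_j-z)w_j\quad(1\le j\le J).
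\]
The Cauchy--Schwarz inequality gives $|\ell(\bd)|\le\sqrt2\,m|\bd|$. Therefore
\[
  |w_{J+1}|\le\dots\le|w_1|\le mW .
\]

2) \emph{Backward recursion.} Substitute $q_j=w_j-zp_j$ in \eqref{eq:hwhat-c},
which says $p_{J+1}=q_{J+1}$, and in the middle components of \eqref{eq:hwhat-b}
and \eqref{eq:hwhat-a}. With $q(\bd)$ the middle component of $\bd$, this yields
\begin{align*}
  (1+z)p_{J+1}&=w_{J+1},\\
  (a_j+z)p_j&=(a_j-z)p_{j+1}+w_j+w_{j+1}\qquad(1\le j\le J),\\
  (a_0+z)p_0&=p_1+w_0-q(\bd).
\end{align*}
By step 1, these three lines give in turn
\[
  |p_{J+1}|\le W,\qquad |p_j|\le|p_{j+1}|+\frac{2W}{a_j},\qquad
  a_0m|p_0|\le|p_1|+W .
\]
Adding them up, we find $m|p_0|\le KW/2$.

3) Since $r_0=-\theta p_0$, we have
$\hat\bphi_0=(p_0,-zp_0,-\theta p_0)+(0,w_0,0)$. Hence
\[
  |\hat\bphi_0|\le\sqrt2\,m|p_0|+|w_0|\le\big(K/\sqrt2+1\big)W\le KW,
\]
because $K\ge4$.
\end{proof}

\section{Stability bounds on the half-space}\label{sec:stability}

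\begin{lemma}[Energy estimate]\label{lem:energy}
For every $\eta>0$,
\[
  b_0\eta\|\bu\|_{0,\Omega,\eta}^2\le\|\bu\|_{0,\Gamma,\eta}^2
  +b_1\|\bu_0\|_{0,\Omega}^2+\frac1{b_0\eta}\|\bff\|_{0,\Omega,\eta}^2 .
\]
\end{lemma}

\begin{proof}
Multiply \eqref{eq:maxwell} by $2\e^{-2\eta t}\bu$ and integrate by parts. This is
legitimate because $\bv=\e^{-\eta t}\bu$ lies in $H^1(\Omega\times(0,\infty))$,
$B$ is independent of $t$, and the $A_i$ are constant. By symmetry of the
matrices,
\[
  2\eta\int_0^\infty\!\!\int_\Omega B\bv\cdot\bv
  =-\int_0^\infty\!\!\int_\Gamma A_1\bv\cdot\bv+\int_\Omega B\bu_0\cdot\bu_0
  +2\int_0^\infty\!\!\int_\Omega\e^{-2\eta t}\bff\cdot\bu .
\]
It remains to use $b_0I_6\le B\le b_1I_6$, $|A_1\bv\cdot\bv|\le|\bv|^2$ and
$2\bff\cdot\bu\le b_0\eta|\bu|^2+|\bff|^2/(b_0\eta)$.
\end{proof}

\begin{lemma}[Boundary estimate]\label{lem:boundary}
For every $\eta>0$,
\[
  \|\bu\|_{0,\Gamma,\eta}^2\le
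  \frac{8K^2\eta}{\e^{2\eta\epsilon}-1}\|\bu\|_{0,\Omega_\epsilon,\eta}^2
  +\frac{4K^2}{\eta^2}\|\bh\|_{0,\Gamma,\eta}^2 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:trace} and $|s|\ge\eta$ give
$|\hat\bphi_0|^2\le2K^2|w_0|^2+4K^2\eta^{-2}|\hat\bh|^2$ for almost every
$(\bomega,\xi)$. Insert Lemma~\ref{lem:decay}, integrate over $(\bomega,\xi)$, and
apply Plancherel's theorem.
\end{proof}

\begin{theorem}[$L^2$-stability with explicit constants]\label{thm:explicit}
Suppose that Assumption~\ref{ass} holds and that, with $K$ from \eqref{eq:K},
\[
  \eta\ge\eta_0:=\frac1{2\epsilon}\log\Big(1+\frac{16K^2}{b_0}\Big).
\]
Then every solution of \eqref{eq:maxwell}, \eqref{eq:hw} with
$\bh\in H^0_\eta(\Gamma\times(0,\infty))$ satisfies
\[
  \|\bu\|_{0,\Gamma,\eta}^2+b_0\eta\|\bu\|_{0,\Omega,\eta}^2
  \le\frac3{b_0\eta}\|\bff\|_{0,\Omega,\eta}^2+3b_1\|\bu_0\|_{0,\Omega}^2
  +\frac{16K^2}{\eta^2}\|\bh\|_{0,\Gamma,\eta}^2 .
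\]
\end{theorem}

\begin{proof}
Call the two terms on the left $T$ and $X$. Both are finite. Put
\[
  D=b_1\|\bu_0\|_{0,\Omega}^2+\frac1{b_0\eta}\|\bff\|_{0,\Omega,\eta}^2,\qquad
  G=\frac{4K^2}{\eta^2}\|\bh\|_{0,\Gamma,\eta}^2 .
\]
Lemma~\ref{lem:energy} states that $X\le T+D$. For $\eta\ge\eta_0$,
Lemma~\ref{lem:boundary} gives $T\le X/2+G$. Hence $T\le D+2G$ and $X\le2D+2G$,
so $T+X\le3D+4G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $|\cL_0\bg_-|\le2|\partial_t\bg_-|+|\partial_2\bg_-|+|\partial_3\bg_-|$,
so $\|\bh\|_{0,\Gamma,\eta}^2\le6\|\bg_-\|_{1,\Gamma,\eta}^2$. Moreover $b_0\le1$,
because $B=I_6$ in $\Omega_\epsilon$. Theorem~\ref{thm:explicit} now gives the
claim with $C=b_0^{-1}\max\{3/b_0,\ 3b_1,\ 96K^2/\eta_0^2\}$.
\end{proof}

We close with two remarks that compare the result with other formulations in
\cite{LSVX}. The proof does not depend on them.

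\begin{remark}[Boundary data]
Since $r_0=-\theta p_0$, the last component of \eqref{eq:hwhat-a} forces
$\Pi_0\bh=\bm0$. For $\bh=\cL_0\bg_-$ this says that the electric part of $\bg_-$
has zero surface curl and divergence, so that $\bg_-$, being square integrable,
vanishes. We have made no use of this, and the estimate covers both natural ways
of admitting arbitrary incoming data. One is to take
$\bh=(I_6-\Pi_0)\cL_0\bg_-$, to which Theorem~\ref{thm:explicit} applies. The
other is the frequency-domain relation in \cite[Section~5]{LSVX}, for data that
vanish at $t=0$. It amounts to \eqref{eq:hwhat} with
$\bd=(a_0A_1-M)(\hat\bg_-+\bv)$ for a suitable $\bv\in\ker A_1$. The proof of
Lemma~\ref{lem:trace} involves $\bd$ only through $\ell(\bd)$ and $q(\bd)$, and by
\eqref{eq:AM} these do not depend on $\bv$. So the bound is the same as for
$\bh=\cL_0\bg_-$.
\end{remark}

\begin{remark}
The left-hand side of \cite[Theorem~6.3]{LSVX} contains two further terms. In our
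notation they measure $(1+|s|^2+|\bomega|^2)^{1/2}|p|/|s|$, on $\Gamma$ and in
$\Omega_\epsilon$, on a set of frequencies where $|s|\le|\bomega|$. For
$\eta\ge1$ this quantity is at most $\sqrt3\,|\theta p|=\sqrt3\,|r|$. These terms
are therefore also controlled by Theorem~\ref{thm:main}.
\end{remark}

\appendix

\section{Two technical lemmas}

The following facts justify the passage from \eqref{eq:hw} to \eqref{eq:hwhat}.

\begin{lemma}\label{lem:corner}
The trace $\bphi_0$ of a solution vanishes at $t=0$.
\end{lemma}

\begin{proof}
Let $V_\delta=\Omega_\epsilon\times(0,\delta)$. Since $\bu_0=\bm0$ in
$\Omega_\epsilon$, we have
$\|\bu\|_{L^2(V_\delta)}\le\delta\|\partial_t\bu\|_{L^2(V_\delta)}$. Integrating
$\partial_1\big((1+x_1/\epsilon)|\bu|^2\big)$ over $V_\delta$ then gives
\[
  \frac1\delta\int_0^\delta\|\bphi_0(t)\|_{L^2(\Gamma)}^2\dd t
  \le\Big(\frac\delta\epsilon+2\Big)\|\bu\|_{H^1(V_\delta)}^2\to0
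  \qquad\text{as }\delta\to0 .
\]
Because $\bphi_0\in H^1_\eta(\Gamma\times(0,\infty))$, the map
$t\mapsto\bphi_0(t)\in L^2(\Gamma)$ is continuous, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:range}
Let $P$ be a matrix of polynomials on $\RR^3$, and let $\Phi$ be a vector of
distributions on $\RR^3$ such that $F=P(-\ii\nabla)\Phi\in L^2(\RR^3)$. Then the
Fourier transform $\mathcal{F}F(\zeta)$ lies in the range of $P(\zeta)$ for almost
every $\zeta$.
\end{lemma}

\begin{proof}
Every matrix $P$ over a field has a generalized inverse $P^-$, meaning that
$PP^-P=P$. Take the field of rational functions and clear denominators. This gives
a polynomial matrix $Q$ and a nonzero scalar polynomial $c$ with $PQP=cP$. Hence
$(PQ)(-\ii\nabla)F=c(-\ii\nabla)F$, so $PQ\,\mathcal{F}F=c\,\mathcal{F}F$ almost
everywhere. The zero set of $c$ has measure zero.
\end{proof}

To obtain \eqref{eq:hwhat}, multiply \eqref{eq:hw-a}--\eqref{eq:hw-c} by
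$\e^{-\eta t}$ and read them as a constant coefficient system for
$\Phi=\e^{-\eta t}(\bphi_1,\dots,\bphi_{J+1})$, with right-hand side
$F=\e^{-\eta t}(\cL_0\bphi_0+\bh,\bm0,\dots,\bm0)\in L^2(\RR^3)$. In particular,
the auxiliary variables may be any distributions that satisfy these equations on
$\Gamma\times\RR$.

\end{document}
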